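# Folded Gabidulin codes reach the Singleton bound: a proof from one linear dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahdavifar and Vardy proved that folded Gabidulin codes of rate $R$ over a field of size $Q$ can be list-decoded from a fraction $1-R-\varepsilon$ of rank errors, with list size $Q^{O(1/\varepsilon)}$. We give a short, self-contained proof. A linear dependence among the shifts and Frobenius powers of the received matrix defines a map that kills this matrix and cannot increase rank. The map therefore kills every nearby codeword, and a single leading coefficient bounds its kernel. The proof is algorithmic and works with constant folding, at every length, and over every base field.

## 1. The theorem and its history

Let $F=\mathbb F_{q^m}$ and $Q=q^m$. Fix $\gamma$ with $F=\mathbb F_q(\gamma)$, for example a primitive element. Then $1,\gamma,\dots,\gamma^{m-1}$ are linearly independent over $\mathbb F_q$, and the conjugates $\gamma,\gamma^q,\dots,\gamma^{q^{m-1}}$ are distinct. Write

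$$\mathcal L_k=\Big\{\sum_{0\le l<k}u_lX^{q^l}: u_l\in F\Big\}.$$

Each of these polynomials defines an $\mathbb F_q$-linear map $F\to F$. For a matrix $M$ over $F$, let $\operatorname{rk}M$ be the dimension of the $\mathbb F_q$-span of its rows. This is the ordinary rank after each entry is expanded into $m$ coordinates over $\mathbb F_q$.

Let $1\le k\le n=gh\le m$. For $1\le w\le h$ put

$$C_w(f)=\big(f(\gamma^{ih+b})\big)_{0\le i<g,\ 0\le b<w}\in F^{g\times w}.$$

The *$h$-folded Gabidulin code* is $\{C_h(f):f\in\mathcal L_k\}$. Its rate is $k/n$, and an error of rank $t$ has normalized rank $t/g$.

The following is the main theorem of Mahdavifar and Vardy [1, Theorem 12], with the parameters and the algorithmic claim made explicit.

**Theorem.** *Let $0<R<1$, $\varepsilon>0$ and $s=\lceil 2/\varepsilon\rceil$. Take any prime power $q$, any $h\ge s^2$, any $g\ge1$ and any $m\ge n=gh$. Put $k=\lceil Rn\rceil$. For every $Y\in F^{g\times h}$, the messages $f\in\mathcal L_k$ with*

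$$\operatorname{rk}\big(C_h(f)-Y\big)\le(1-R-\varepsilon)g$$

*lie in an $\mathbb F_q$-linear space of size at most $Q^{s-1}\le Q^{2/\varepsilon}$. A basis of this space can be computed in time polynomial in $m$ and $\log q$.*

**Previous proofs.** The proof in [1] adapts the linear-algebraic decoder of Vadhan [2] and Guruswami [3] for folded Reed–Solomon codes. It has three stages:

1. Interpolate a multivariate polynomial with weighted degree bounds.
2. Derive a functional equation by constructing independent roots.
3. Solve that equation coefficient by coefficient.

Guruswami, Narayanan and Wang [4] independently used this scheme for subspace codes. Later work on folded Gabidulin codes and their sum-rank generalization also proceeds by interpolation and root finding [5, 6, 7, 8]. This is the simplest earlier proof that I know.

Smaller lists are known for other codes. Subcodes of Gabidulin codes achieve them by adding subspace designs to an interpolation decoder [9]. Gabidulin codes with random evaluation points achieve list size $O(1/\varepsilon)$, but those results are combinatorial and give no efficient decoder [10, 11].

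**What is new.** The contribution is a simpler proof, in which the second and third stages are each replaced by one observation. The second becomes the fact that a linear map cannot increase rank. The third becomes the inspection of one coefficient of a homogeneous equation. The first stage reduces to choosing a linear dependence among matrices formed from $Y$ alone.

The dimension count and the use of distinct conjugates come from [1–4]. Applying a linearized polynomial to the received word is familiar from unique decoding [12]. The leading-coefficient argument is the analogue of the classical indicial equation for differential equations.

Section 2 is the entire proof and uses no cited result. Section 3 compares it with the earlier proof. Section 4 contains complements that the proof does not need.

## 2. The proof

We begin with the usual minimum-distance bound.

**Lemma.** *If $f\in\mathcal L_K$, $\operatorname{rk}C_w(f)\le t$ and $K\le(g-t)w$, then $f=0$.*

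*Proof.* The entries of each of the $w$ columns span at most $t$ dimensions over $\mathbb F_q$. So $f$ maps the $gw$-dimensional span of the evaluation points into a space of dimension at most $tw$. It therefore has at least $q^{(g-t)w}\ge q^K$ roots, while its degree is less than $q^K$. ∎

*Proof of the Theorem.* Put $w=h-s+1$, $D=\lfloor n/s\rfloor$ and $t=\lfloor(1-R-\varepsilon)g\rfloor$. We may assume $t\ge0$. Since $\varepsilon\ge 2/s$ and $gs\le n/s$,

$$(g-t)w\ \ge\ (R+\varepsilon)n-g(s-1)\ \ge\ Rn+g+n/s\ \ge\ k+D. \tag{1}$$

**Step 1: kill the received word.** For $M\in F^{g\times h}$, let $M_{j,r}\in F^{g\times w}$ consist of columns $j,\dots,j+w-1$ of $M$, with every entry raised to the power $q^r$. Here $0\le j<s$ and $0\le r\le D$.

There are $s(D+1)>n\ge gw$ matrices $Y_{j,r}$, so they are linearly dependent over $F$. Choose $\lambda_{j,r}\in F$, not all zero, such that the map

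$$\Phi(M)=\sum_{j,r}\lambda_{j,r}M_{j,r}$$

satisfies $\Phi(Y)=0$.

**Step 2: every nearby codeword is killed too.** Comparing entries shows that, for $f\in\mathcal L_k$,

$$\Phi(C_h(f))=C_w(f^*),\qquad\text{where}\quad f^*(X)=\sum_{j,r}\lambda_{j,r}\,f(\gamma^jX)^{q^r}\in\mathcal L_{k+D}.$$

The map $\Phi$ applies the same $\mathbb F_q$-linear map $F^h\to F^w$ to every row, so it cannot increase rank. Hence, if $\operatorname{rk}(C_h(f)-Y)\le t$, then

$$\operatorname{rk}C_w(f^*)=\operatorname{rk}\Phi\big(C_h(f)-Y\big)\le t.$$

By (1) and the Lemma, $f^*=0$. Thus the list lies in the $\mathbb F_q$-linear space $U=\{f\in\mathcal L_k:f^*=0\}$.

**Step 3: the kernel is small.** Let $d$ be the largest $r$ for which some $\lambda_{j,r}\ne0$. Then $A(T)=\sum_j\lambda_{j,d}T^j$ is a nonzero polynomial of degree less than $s$. If $f\neq 0$ has leading term $uX^{q^l}$, the coefficient of $X^{q^{l+d}}$ in $f^*$ is

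$$u^{q^d}A\big(\gamma^{q^{l+d}}\big).$$

So the leading index $l$ of any nonzero $f\in U$ belongs to

$$S=\{0\le l<k: A(\gamma^{q^{l+d}})=0\}.$$

Since $k\le m$, these $k$ conjugates of $\gamma$ are distinct, and $|S|\le s-1$. Two members of $U$ whose coefficients agree at all indices in $S$ are equal, since otherwise their difference would have its leading index outside $S$. Therefore $|U|\le Q^{s-1}$.

Finally, the decoder finds $\lambda$ by Gaussian elimination over $F$, and a basis of $U$ by Gaussian elimination over $\mathbb F_q$. ∎

## 3. What has been removed

| Task | Proof in [1] | Proof above |
|---|---|---|
| Find a relation | Interpolate through evaluation points and received symbols, with two different degree bounds (Lemma 7). | Take a linear dependence among the $Y_{j,r}$. |
| Pass it to nearby codewords | Intersect row spaces, choose a basis, pull it back to field elements, shift these, and prove that the shifts are independent roots (Lemma 8, Corollary 9). | Use $\operatorname{rk}\Phi(M)\le\operatorname{rk}M$ and the minimum distance. |
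| Bound the list | Normalize the interpolant, treat its free term separately, expand $k$ coefficients, and follow a branching triangular recursion (Lemma 1). | Read one leading coefficient. |

The second replacement also avoids a delicate point. A vector in the row spaces of both the codeword and $Y$ may arise from different combinations of rows in the two matrices. This can happen, for example, when $Y$ is a row permutation of the codeword. The argument of [1, Lemma 8] needs the two combinations to coincide. It can be repaired by using the left kernel of the error, or by appending the evaluation points to both matrices. Our proof uses no agreement space, so the issue does not arise.

## 4. Complements

### 4.1 The exact radius for every $s$ and $h$

On the way to their main theorem, Mahdavifar and Vardy give a radius for each pair $s\le h$ [1, Theorem 10]. We recover it by taking the dependence in Step 1 modulo a code.

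**Proposition 1.** *Let $1\le k\le n=gh\le m$, $1\le s\le h$ and $w=h-s+1$. Let $t$ be an integer with*

$$0\le t<\frac{s}{s+1}\Big(g-\frac{k-1}{w}\Big).$$

*For every $Y$, the $f\in\mathcal L_k$ with $\operatorname{rk}(C_h(f)-Y)\le t$ lie in an affine $\mathbb F_q$-space of size at most $Q^{s-1}$, computable in polynomial time.*

*Proof.* Put $K=(g-t)w$ and, this time, $D=K-k$. The hypothesis says $s(D+1)>tw$, so in particular $D\ge0$.

The $F$-linear map $C_w$ is injective on $\mathcal L_K$, by the Lemma with rank bound $0$. Its image therefore has codimension $tw$ in $F^{g\times w}$, and the $Y_{j,r}$ are dependent modulo this image. This gives $\lambda\ne0$ and $p\in\mathcal L_K$ with $\Phi(Y)=C_w(p)$.

For $f$ in the list, Step 2 now gives $\operatorname{rk}C_w(f^*-p)\le t$, so $f^*=p$. The solutions of this equation, if any, form a coset of $U$. Step 3 applies unchanged. ∎

### 4.2 Quadratic time

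The quadratic operation counts discussed in [1] are also retained. Count a field operation in $F$, or an application of a power of the Frobenius map, as one operation.

The relation in Section 2 can be found by Kötter's standard update, used for linearized polynomials in [13]. We need a nonzero form $\sum\lambda_{j,r}Z_j^{q^r}$ that vanishes on the $gw\le n$ windows of $s$ consecutive entries in the rows of $Y$. Order monomials lexicographically by $(r,j)$, and start with the forms $B_j=Z_j$ for $0\le j<s$. For each window $v$ on which some current form is nonzero:

1. Among the forms that are nonzero at $v$, choose the form $B$ with least leading monomial.
2. Replace every other form $B'$ by $B'-(B'(v)/B(v))B$.
3. Replace $B$ by $B^q-B(v)^{q-1}B$.

All forms then vanish on all windows processed so far. The leading monomial of $B_j$ always has the shape $Z_j^{q^{r_j}}$, and each window increases $\sum_j r_j$ by at most one. At the end, some $r_j\le\lfloor n/s\rfloor=D$, and that form is the required relation. The forms have $O(sn)$ coefficients in total, so the cost is $O(sn^2)$.

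For recovery, write $f=\sum u_lX^{q^l}$, with $u_l=0$ for $l\ge k$. The coefficient of $X^{q^{l+d}}$ in $f^*$ is

$$\sum_{r=0}^{d}u_{l+d-r}^{q^r}\sum_j\lambda_{j,r}\gamma^{jq^{l+d}}.$$

For $l\notin S$, its vanishing determines $u_l$ from the higher coefficients. So each choice of $(u_l)_{l\in S}$ is completed to a candidate message in $O(sn^2)$ operations, as in the recursion of [1].

### 4.3 If the folding may grow

As printed, [1, Theorem 12] asks only for some family of folded Gabidulin codes and does not restrict $h$. That statement already follows from the Lemma by counting subspaces. Counts of this kind, in sharper form, are due to Wachter-Zeh [14].

**Proposition 2.** *Let $a=\lceil k/h\rceil$. At most $q^{ag}$ codewords lie within rank distance $g-a$ of any $Y$, and they can be found by solving at most $q^{ag}$ linear systems.*

*Proof.* Each such codeword satisfies $PC_h(f)=PY$ for some $P\in\mathbb F_q^{a\times g}$ of rank $a$. For fixed $P$, the difference of two such codewords has rank at most $g-a$. Since $k\le ah$, the Lemma shows that they are equal. ∎

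Take $g=h\ge1/\varepsilon$, $m=n=g^2$ and $k=\lceil Rn\rceil$. Then $a=\lceil Rg\rceil$, the normalized radius exceeds $1-R-\varepsilon$, and the list has size at most $q^{g^2}=Q$.

In this family, both the folding and the column-to-row ratio $hm/g$ grow without bound. The codes of [1] can keep both constant, and the proof in Section 2 covers that stronger case.

## References

1. H. Mahdavifar and A. Vardy, *List-decoding of subspace codes and rank-metric codes up to Singleton bound*, ISIT 2012; arXiv:1202.0866.
2. S. Vadhan, *Pseudorandomness*, Foundations and Trends in Theoretical Computer Science, 2012, Chapter 5.
3. V. Guruswami, *Linear-algebraic list decoding of folded Reed–Solomon codes*, CCC 2011; arXiv:1106.0436.
4. V. Guruswami, S. Narayanan and C. Wang, *List decoding subspace codes from insertions and deletions*, ITCS 2012; arXiv:1202.0535.
5. H. Bartz and V. Sidorenko, *Algebraic decoding of folded Gabidulin codes*, Designs, Codes and Cryptography, 2017.
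6. H. Bartz et al., *Rank-metric codes and their applications*, arXiv:2203.12384, Section 2.11.1.
7. F. Hörmann and H. Bartz, *Interpolation-based decoding of folded variants of linearized and skew Reed–Solomon codes*, arXiv:2303.15195.
8. K. Shang, C. Yuan and R. Zhu, *Explicit list-decodable linearized Reed–Solomon and folded linearized Reed–Solomon subcodes*, arXiv:2602.05462.
9. V. Guruswami, C. Wang and C. Xing, *Explicit list-decodable rank-metric and subspace codes via subspace designs*, IEEE Transactions on Information Theory, 2016.
10. Z. Guo, C. Xing, C. Yuan and Z. Zhang, *Random Gabidulin codes achieve list decoding capacity in the rank metric*, FOCS 2024; arXiv:2404.13230.
11. *Random Gabidulin codes achieve list decoding capacity over arbitrary base fields*, arXiv:2612.01276.
12. P. Loidreau, *A Welch–Berlekamp like algorithm for decoding Gabidulin codes*, WCC 2005, LNCS 3969, 36–45.
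13. H. Xie, Z. Yan and B. W. Suter, *General linearized polynomial interpolation and its applications*, arXiv:1104.3886.
14. A. Wachter-Zeh, *Bounds on list decoding of rank-metric codes*, IEEE Transactions on Information Theory, 2013; arXiv:1301.4643.
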